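\documentclass[a4paper,11pt,headings=small,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator{\real}{Re}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\euler}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Eins}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the Logvinenko-Sereda theorem for vector-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the vector-valued Logvinenko-Sereda theorem of Bombach and
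Tautenhahn, with numerical constants. If $X$ is a Banach space, $p \in [1,\infty]$,
the set $E \subseteq \R^d$ is $(\rho,L)$-thick, and the Fourier transform of
$f \in L^p(\R^d;X)$ is supported in $\prod_{i=1}^d(-\lambda_i/2,\lambda_i/2)$, then
\[
 \norm{\Eins_E f}_{L^p(\R^d;X)} \geq
 \Bigl(\frac{\rho}{60d}\Bigr)^{9d+4L\cdot\lambda} \norm{f}_{L^p(\R^d;X)} .
\]
The proof combines Lagrange interpolation of exponentials with Fourier inversion. It
needs no complex analysis, no Bernstein or Remez inequality and no decomposition into
cubes, and it is the same for every $p$ and every $X$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note proves the Logvinenko-Sereda theorem for functions with values in a Banach
space in two steps. We first approximate the constant $1$ by an exponential sum whose
frequencies lie in a prescribed set of positive measure. We then turn this
approximation into a pointwise bound for band-limited functions, which only has to be
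integrated.

Let us describe the setting. Given $\rho \in (0,1]$ and $L \in (0,\infty)^d$, we say
that a measurable set $E \subseteq \R^d$ is \emph{$(\rho,L)$-thick} if
\begin{equation}\label{eq:thick}
 \Bigl\lvert E \cap \Bigl(x + \prod_{i=1}^d (0,L_i)\Bigr) \Bigr\rvert
 \geq \rho L_1 \cdots L_d \qquad (x \in \R^d),
\end{equation}
where $\abs{A}$ stands for the Lebesgue measure of a set $A$. Fourier transforms will
be supported in a box
\begin{equation}\label{eq:box}
 \Pi_\lambda = \prod_{i=1}^d (-\lambda_i/2,\lambda_i/2),
 \qquad \lambda \in (0,\infty)^d .
\end{equation}
After earlier work of Panejah \cite{Panejah-61}, it was shown by Kacnel'son
\cite{Kacnelson-73} and by Logvinenko and Sereda \cite{LogvinenkoS-74} that a thick set
carries a fixed portion of the $L^p$-norm of every function $f$ with
$\spt \F f \subseteq \Pi_\lambda$. Kovrijkine \cite[Theorem~3]{Kovrijkine-01} found that
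this portion is at least a power of $\rho$.

\begin{theorem}[Kovrijkine]\label{thm:scalar}
Let $p \in [1,\infty]$, let $E$ be $(\rho,L)$-thick, and let $f \in L^p(\R^d)$ satisfy
$\spt \F f \subseteq \Pi_\lambda$. Then, with an absolute constant $C$,
\[
 \norm{\Eins_E f}_{L^p(\R^d)} \geq
 \Bigl(\frac{\rho}{C^d}\Bigr)^{C(d+L\cdot\lambda)} \norm{f}_{L^p(\R^d)} .
\]
\end{theorem}

Kovrijkine uses Bernstein's inequality to sort the cubes of a tiling into good and bad
ones. On a good cube he bounds the holomorphic extension of $f$ and applies a local
estimate, which rests on Blaschke products, Jensen's formula and the inequalities of
Harnack and Remez. This scheme has been carried over to the torus \cite{EgidiV-20} and
to spectral subspaces of differential operators \cite{EgidiS-21}. Bombach and
Tautenhahn \cite[Theorem~3.1]{BombachT-25} adapted it to $L^p(\R^d;X)$ for any Banach
space $X$, taking the local estimate from \cite{Kovrijkine-01}, and deduced
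null-controllability results for parabolic equations with operator coefficients. More
recently, Marbach \cite[Proposition~2.23 and Appendix~A.5]{Marbach-26} showed in the
scalar $L^2$-setting that one can do without the distinction between good and bad cubes
and without Harnack's inequality.

Here we prove the full theorem of Bombach and Tautenhahn, stated as
Theorem~\ref{thm:LS} below, and we dispense with the tiling and with Bernstein's
inequality as well. In fact $f$ is never differentiated. Interpolation is applied to
scalar exponentials only, and Fourier inversion transfers the result to $f$. For this
reason the Banach space causes no extra work, and the exponent $p$ enters only through
Young's inequality at the very end. Neither Theorem~\ref{thm:scalar} nor any lemma of
the papers above is used.

Several ingredients have precedents. Restricting to a line segment that meets $E$ in a
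large set is an idea attributed to Nazarov in \cite{Kovrijkine-01}. That paper also
passes from suprema to integrals by means of level sets, and in the proof of its
Theorem~2$'$ it absorbs a Taylor remainder into the left-hand side, at the price of an
exponent depending on $\rho$. Interpolation at well separated points of a measurable
subset of a segment is used by Kukavica and Li \cite{KukavicaL-24}, who draw on Apraiz
and Escauriaza \cite{ApraizE-13}. Our bounds for the Lagrange weights and the remainder
are the same as in \cite[proof of Theorem~2.1]{KukavicaL-24}. Localizing with a
band-limited weight is a standard device of sampling theory, see \cite{Beurling-89} or
\cite[Section~3.2]{UlanovskiiZ-20}. What we add is a pigeonhole argument for dilates,
which yields the segment and the separated points at once, and the arrangement of these
ideas into the pointwise bound of Proposition~\ref{prop:pointwise}.

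\section{Preliminaries}\label{sec:preliminaries}

We write $Q = (0,1)^d$ and $\abs{\xi}_1 = \abs{\xi_1} + \dots + \abs{\xi_d}$. Throughout,
$X$ is a complex Banach space; a real one may be embedded isometrically into its
complexification. The Fourier transform is given by
$\F g(\xi) = \int_{\R^d} \euler^{-\ii \xi\cdot y} g(y) \diff y$ on $L^1(\R^d;X)$, so that
$\norm{\F g(\xi)}_X \leq \norm{g}_{L^1(\R^d;X)}$. On $L^p(\R^d;X)$ it is understood in the
sense of tempered distributions. The inversion formula and the convolution theorem hold
as in the scalar case, as one sees by composing with functionals in $X'$.

If $f \in L^p(\R^d;X)$ and $\spt \F f$ is compact, then $f = \psi * f$ for every scalar
Schwartz function $\psi$ with $\F\psi = 1$ near $\spt \F f$. Hence $f$ has a bounded
continuous representative, and we always work with this one.

Our weight is the Fej\'er kernel
\[
 \phi(y) = \prod_{i=1}^d \Bigl(\frac{\sin(y_i/2)}{y_i/2}\Bigr)^2
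 = \int_{[-1,1]^d} \euler^{\ii \eta\cdot y} \prod_{i=1}^d (1-\abs{\eta_i}) \diff\eta .
\]
It satisfies $0 \leq \phi \leq 1 = \phi(0)$, $\int_{\R^d} \phi = (2\pi)^d$ and
$\spt \F\phi = [-1,1]^d$. For $f \in L^\infty(\R^d;X)$ with
$\spt \F f \subseteq \Pi_\lambda$, the product $\phi f$ is integrable, and
$\F(\phi f) = (2\pi)^{-d} \F\phi * \F f$ gives
\begin{equation}\label{eq:support}
 \spt \F(\phi f) \subseteq \Pi_\lambda + [-1,1]^d = \Pi_\mu,
 \qquad\text{where } \mu_i = \lambda_i + 2 .
\end{equation}

Finally, we recall the error bound for Lagrange interpolation. If
$0 < t_1 < \dots < t_n$ and $h \colon \R \to \R$ is smooth, then
\begin{equation}\label{eq:lagrange}
 \Bigl\lvert h(0) - \sum_{j=1}^n c_j h(t_j) \Bigr\rvert
 \leq \frac{t_1 \cdots t_n}{n!} \max_{[0,t_n]} \abs{h^{(n)}},
 \qquad\text{where } c_j = \prod_{k \neq j} \frac{t_k}{t_k - t_j} .
\end{equation}
Indeed, the sum equals $P(0)$, where $P$ is the polynomial of degree less than $n$ that
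agrees with $h$ at the $t_j$. Choose $\kappa$ so that
$h(t) - P(t) - \kappa \prod_j (t-t_j)$ vanishes at $t=0$ too. By Rolle's theorem,
$h^{(n)}$ takes the value $n!\,\kappa$ in $[0,t_n]$, and \eqref{eq:lagrange} follows.

\section{Logvinenko-Sereda theorem for vector-valued functions}\label{sec:LS}

With the notation of \eqref{eq:thick} and \eqref{eq:box}, the result reads as follows.

\begin{theorem}\label{thm:LS}
Let $X$ be a Banach space, $p \in [1,\infty]$, $\rho \in (0,1]$ and
$\lambda, L \in (0,\infty)^d$. If $E \subseteq \R^d$ is $(\rho,L)$-thick and
$f \in L^p(\R^d;X)$ satisfies $\spt \F f \subseteq \Pi_\lambda$, then
\begin{equation}\label{eq:LS}
 \norm{\Eins_E f}_{L^p(\R^d;X)} \geq
 \Bigl(\frac{\rho}{60d}\Bigr)^{9d+4L\cdot\lambda} \norm{f}_{L^p(\R^d;X)} .
\end{equation}
\end{theorem}

In \cite[Theorem~3.1]{BombachT-25} the factor on the right is
$(\rho/C_{\mathrm{LS}})^{C_{\mathrm{LS}}(d+L\cdot\lambda)}$, with a constant
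$C_{\mathrm{LS}}$ that depends on the dimension, see the end of Appendix~A there. Since
$9d+4L\cdot\lambda \leq 60d\,(d+L\cdot\lambda)$, Theorem~\ref{thm:LS} gives that
statement with $C_{\mathrm{LS}} = 60d$. It also contains Theorem~\ref{thm:scalar}, with
$C^d$ replaced by $60d$.

The proof rests on two propositions. The first one involves neither $f$ nor $X$. Its
point is that the error bound \eqref{eq:error} does not depend on the set $G$. This
will allow us to choose the number $n$ of nodes independently of $\rho$.

\begin{proposition}\label{prop:nodes}
Let $G \subseteq Q$ be measurable with $\abs{G} > 0$, and let $n \geq 1$ be an integer.
Then there are $y_1,\dots,y_n \in G$ and $c_1,\dots,c_n \in \R$ such that
\begin{equation}\label{eq:weights}
 \sum_{j=1}^n \abs{c_j} \leq \Bigl(\frac{30d}{\abs{G}}\Bigr)^{n-1}
\end{equation}
and
\begin{equation}\label{eq:error}
 \Bigl\lvert 1 - \sum_{j=1}^n c_j \euler^{\ii \xi\cdot y_j} \Bigr\rvert
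 \leq \frac{(2\abs{\xi}_1)^n}{n!} \qquad (\xi \in \R^d).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:pointwise}
Let $f \colon \R^d \to X$ be bounded and continuous with
$\spt \F f \subseteq \Pi_\lambda$, let $A \subseteq Q$ be measurable with
$\abs{A} \geq \rho > 0$, and set $n = \lceil 8d + 4\abs{\lambda}_1 \rceil$. Then
\[
 2\norm{f(0)}_X \leq \Bigl(\frac{60d}{\rho}\Bigr)^{n} \int_A \norm{f(y)}_X \diff y
 + \frac{1}{(2\pi)^d} \int_{\R^d} \phi(y) \norm{f(y)}_X \diff y .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:nodes}]
Put $\delta = \abs{G}/(\euler d n)$ and consider the progression
\[
 T = \{1,\, 1+\delta,\, 1+2\delta, \dots\} \cap [1,\, 1+1/d],
\]
which has at least $1/(d\delta)$ elements. For $t \in T$ the dilate $t^{-1}G$ is
contained in $Q$ and has measure $t^{-d}\abs{G} \geq \abs{G}/\euler$. Thus
\[
 \int_Q \sum_{t \in T} \Eins_{t^{-1}G}(v) \diff v
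 \geq \frac{1}{d\delta} \cdot \frac{\abs{G}}{\euler} = n .
\]
As $\abs{Q} = 1$, some $v \in Q$ belongs to at least $n$ of these dilates. In other
words, there are $t_1 < \dots < t_n$ in $T$ such that all points $y_j = t_j v$ lie in
$G$.

Let $c_j$ be the weights in \eqref{eq:lagrange}. From $t_k \leq 2$ and
$\abs{t_k - t_j} \geq \abs{k-j}\delta$ we get
\[
 \sum_{j=1}^n \abs{c_j}
 \leq \sum_{j=1}^n \frac{(2/\delta)^{n-1}}{(j-1)!\,(n-j)!}
 = \frac{(4/\delta)^{n-1}}{(n-1)!}
 = \Bigl(\frac{4\euler d}{\abs{G}}\Bigr)^{n-1} \frac{n^{n-1}}{(n-1)!} .
\]
The last fraction equals $\prod_{k=1}^{n-1}(1+1/k)^k \leq \euler^{n-1}$, and
$4\euler^2 < 30$. This proves \eqref{eq:weights}.

Now let $\xi \in \R^d$ and $\theta \in \R$, and apply \eqref{eq:lagrange} to
$h(t) = \cos(\theta + t\,\xi\cdot v)$. Since
$\abs{h^{(n)}} \leq \abs{\xi\cdot v}^n \leq \abs{\xi}_1^n$, we obtain
\[
 \Bigl\lvert \real \Bigl[ \euler^{\ii\theta}
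 \Bigl(1 - \sum_{j=1}^n c_j \euler^{\ii \xi\cdot y_j}\Bigr)\Bigr] \Bigr\rvert
 \leq \frac{2^n \abs{\xi}_1^n}{n!} .
\]
Maximizing over $\theta$ gives \eqref{eq:error}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pointwise}]
Set $m = \int_A \norm{f(y)}_X \diff y$ and
$G = \{y \in A \colon \norm{f(y)}_X \leq 2m/\rho\}$. By Chebyshev's inequality we have
$\abs{A \setminus G} \leq \rho/2$ (if $m=0$, then $A \setminus G$ is a null set). Hence
$\abs{G} \geq \rho/2$. Take $y_j$ and $c_j$ from Proposition~\ref{prop:nodes}, and let
$g = \phi f$. Then $g(0) = f(0)$, and \eqref{eq:weights} together with
$0 \leq \phi \leq 1$ shows that
\begin{equation}\label{eq:main-term}
 \Bigl\lVert \sum_{j=1}^n c_j g(y_j) \Bigr\rVert_X
 \leq \Bigl(\frac{60d}{\rho}\Bigr)^{n-1} \frac{2m}{\rho}
 \leq \frac12 \Bigl(\frac{60d}{\rho}\Bigr)^{n} m .
\end{equation}

The function $g$ is continuous and integrable, and $\F g$ is supported in the box
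$\Pi_\mu$ of \eqref{eq:support}. With $s = \abs{\mu}_1 = 2d + \abs{\lambda}_1$, this box
has measure $\mu_1 \cdots \mu_d \leq \euler^s$, and its points satisfy
$2\abs{\xi}_1 \leq s$. Fourier inversion and \eqref{eq:error} therefore yield
\begin{equation}\label{eq:remainder}
\begin{split}
 \Bigl\lVert g(0) - \sum_{j=1}^n c_j g(y_j) \Bigr\rVert_X
 &= \frac{1}{(2\pi)^d} \Bigl\lVert \int_{\Pi_\mu}
 \Bigl(1 - \sum_{j=1}^n c_j \euler^{\ii \xi\cdot y_j}\Bigr) \F g(\xi) \diff\xi
 \Bigr\rVert_X \\
 &\leq \frac{\euler^s s^n}{n!} \cdot \frac{\norm{g}_{L^1(\R^d;X)}}{(2\pi)^d} .
\end{split}
\end{equation}
Using $(4s)^n/n! \leq \euler^{4s}$, $n \geq 4s$ and $s \geq 2$, we find
\[
 \frac{\euler^s s^n}{n!} \leq \frac{\euler^{5s}}{4^n}
 \leq \Bigl(\frac{\euler^5}{256}\Bigr)^{s} \leq \Bigl(\frac35\Bigr)^2 < \frac12 .
\]
The claim follows by adding \eqref{eq:main-term} and \eqref{eq:remainder}.
\end{proof}

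\section{Proof of Theorem~\ref{thm:LS}}\label{sec:proof}

Let $D$ be the diagonal matrix with entries $L_1,\dots,L_d$. The set $D^{-1}E$ is
$(\rho,(1,\dots,1))$-thick, the Fourier transform of $f \circ D$ is supported in
$\Pi_{D\lambda}$, and $\abs{D\lambda}_1 = L\cdot\lambda$. Passing from $(f,E)$ to
$(f \circ D, D^{-1}E)$ multiplies both norms in \eqref{eq:LS} by the same factor. So we
may assume that $L = (1,\dots,1)$.

Write $u(x) = \norm{f(x)}_X$ and $K = (60d/\rho)^n$ with
$n = \lceil 8d + 4\abs{\lambda}_1 \rceil$. For each $x \in \R^d$ the set
$A = (E-x) \cap Q$ has measure at least $\rho$ by \eqref{eq:thick}.
Proposition~\ref{prop:pointwise}, applied to $f(x+\cdot)$, gives
\[
 2u(x) \leq K \int_Q (\Eins_E u)(x+y) \diff y
 + \int_{\R^d} \frac{\phi(y)}{(2\pi)^d}\, u(x+y) \diff y \qquad (x \in \R^d).
\]
Both $\Eins_Q$ and $(2\pi)^{-d}\phi$ have $L^1$-norm one. Hence Young's inequality shows,
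for every $p \in [1,\infty]$, that
\[
 2\norm{u}_{L^p(\R^d)} \leq K \norm{\Eins_E u}_{L^p(\R^d)} + \norm{u}_{L^p(\R^d)} .
\]
The last term is finite and can be subtracted, which leaves
$\norm{f}_{L^p(\R^d;X)} \leq K \norm{\Eins_E f}_{L^p(\R^d;X)}$. Since
$n \leq 9d + 4\abs{\lambda}_1$, this proves \eqref{eq:LS}. \qed

\end{document}
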